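\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\wt}{{\rm wt}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\sM}{\mathscr M}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{center}
{\Large\bf A short proof of the $S$-matrix formula\\[2pt] in orbifold theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the formula of Dong, Ren and Xu for the restricted $S$-matrix of $V^G$, where $V$ is a regular vertex operator algebra and $G$ is a finite group of automorphisms. The $S$-matrices of cyclic permutation orbifolds of prime order are then recovered from one identity between $2\times 2$ matrices.
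\end{abstract}

\section{Introduction}

Orbifold theory seeks to describe the fixed points $V^G$ of a finite automorphism group $G$ in terms of the vertex operator algebra $V$ and its twisted modules. An irreducible twisted module splits into irreducible $V^G$-modules \cite{DY,MT}, and all irreducible $V^G$-modules arise in this way when $V^G$ is regular and self-dual \cite{DRX1}. For $V$ simple, regular, self-dual and of CFT type, regularity of $V^G$ was established for solvable $G$ in \cite{M,CM} and recently for all $G$ in \cite{R}.

The modular group acts on the trace functions of modules \cite{Z} and on those of twisted modules \cite{DLM2}. Dong, Ren and Xu proved, without assuming that $V^G$ is regular, that the trace functions of the $V^G$-modules found inside twisted modules span a space stable under $\tau\mapsto-1/\tau$. They expressed the resulting matrix, the restricted $S$-matrix of $V^G$, through the twisted $S$-matrix of $V$ \cite[Theorem 5.3]{DRX2}. In this paper we give a shorter proof of their theorem, in the same generality.

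The proof in \cite{DRX2}, whose method is adapted to superalgebras in \cite{DRY}, is the only one we know in this generality. It has four auxiliary steps. The first is the orthogonality of projective characters, obtained in \cite{DRX1} from a central extension. The second carries cocycles and characters along the $G$-orbits of twisted modules (Lemma 4.3 there). The third is the conjugation invariance of the whole twisted $S$-matrix (Lemma 5.1). The fourth is an expansion in the constituents of all twisted modules (Theorem 5.2), which must then be regrouped by orbits.

We replace these steps by two observations. The multiplicity space $M_\lambda$ is the fixed subspace of an ordinary linear representation, so its trace function is an average. And the conjugate $M\circ k$ is the very same $V^G$-module as $M$, so if conjugates are used as the basis in the modular invariance theorem, nothing has to be transported or regrouped. The general formula then takes three displayed equations. Conjugation invariance enters only in the closed form of the vacuum rows, where it is a substitution.

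The overall route, which is to pass to twisted traces, transform them and expand again, is not new. It goes back to \cite{DVVV} and is that of \cite{DRX1,DRX2}. The averaging is the classical device behind Schur's orthogonality relations. Our contribution is to arrange the argument so that the auxiliary steps are not needed. We quote modular invariance \cite{DLM2} and the duality theorem of \cite{MT}, which define the two sides of the formula, together with Zhu's correspondence. No lemma of \cite{DRX2} is used.

As an application we recompute the $S$-matrix of a cyclic permutation orbifold of prime order. One calculation, valid for all sectors, takes the place of Lemmas 6.1--6.6 of \cite{DRX2}. It is an algebraic form of Bantay's covering tori \cite{B}. See also \cite{BHS} for the physical derivation and \cite{DXY} for cycles of any length.

The paper is organized as follows. Section 2 fixes the conventions. Sections 3 and 4 state the known results on modular invariance and on irreducible $V^G$-modules. The main theorem is proved in Section 5, and Section 6 treats permutation orbifolds.

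\section{Basics}

Twisted modules and $g$-rationality are understood as in \cite{DLM1,DLM2}, and all modules are ordinary. If $g$ has order $T$ and $gv=e^{-2\pi ir/T}v$, the modes of $v$ on a $g$-twisted module are indexed by $\frac rT+\Z$.

Throughout the paper we assume:
\begin{enumerate}
\item[(A1)] $V$ is a simple $C_2$-cofinite vertex operator algebra of CFT type, with central charge $c$;
\item[(A2)] $G$ is a finite group of automorphisms of $V$, and $V$ is $g$-rational for every $g\in G$.
\end{enumerate}
In \cite{DRX2} it is assumed that $V$ is rational, satisfies (A1), and has positive conformal weight on every irreducible twisted module other than $V$. As noted there, this implies (A2) by \cite{M,CM,ADJR}. We make no further use of positivity.

Let $\sM(g)$ be the finite set of classes of irreducible $g$-twisted modules. For $M\in\sM(g)$ and $k\in G$, the module $M\circ k\in\sM(k^{-1}gk)$ is the space $M$ with the vertex operators $Y_M(kv,z)$. This is a right action of $G$ on the disjoint union of the $\sM(g)$. The stabilizer of $M$ is denoted by $G_M$; it centralizes $g$. We write $\sM(g,h)$ for the set of $M\in\sM(g)$ with $h\in G_M$.

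A \emph{lift} of $h\in G_M$ to $M$ is an invertible linear map $\phi$ of $M$ such that
\[
\phi\, Y_M(v,z)\,\phi^{-1}=Y_M(hv,z)\qquad(v\in V).
\]
Lifts exist, are unique up to a scalar by Schur's lemma, and commute with the action of $V^G$. Directly from the definitions,
\begin{equation}\label{same}
\begin{gathered}
\text{$M\circ k$ and $M$ are equal as $V^G$-modules, and}\\
\text{the lifts of $a$ to $M\circ k$ are the lifts of $kak^{-1}$ to $M$.}
\end{gathered}
\end{equation}

\section{Modular invariance}

This section states the theorem that defines the twisted $S$-matrix. Put $o(v)=v_{\wt v-1}$ for homogeneous $v$, extended linearly, and $q=e^{2\pi i\tau}$ for $\tau$ in the upper half-plane $\HH$. For a twisted module $M$ and a lift $\phi$, define
\[
Z_M[\phi](v,\tau)=\tr_M o(v)\,\phi\, q^{L(0)-c/24},\qquad Z_M=Z_M[1].
\]
The same notation is used for $V^G$-modules, with $v\in V^G$.

Zhu's operator
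\[
L[0]=L(0)+\sum_{n\geq1}\frac{(-1)^{n-1}}{n(n+1)}L(n)
\]
is diagonalizable on $V$ with integral eigenvalues $\wt[v]$, and it commutes with $G$. Real matrices of positive determinant act on the right on functions $F(v,\tau)$ linear in $v$:
\[
(F|A)(v,\tau)=(a_3\tau+a_4)^{-\wt[v]}F\Big(v,\frac{a_1\tau+a_2}{a_3\tau+a_4}\Big),
\qquad A=\begin{pmatrix}a_1&a_2\\a_3&a_4\end{pmatrix}.
\]
Let $S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. The following is contained in Theorems 1, 3, 8.7 and Section 11 of the arXiv version of \cite{DLM2}.

\begin{thm}\label{DLM}
The central charge and the conformal weights of irreducible twisted modules are rational, and the series $Z_M[\phi]$ converge on $\HH$. Let $M\in\sM(g,h)$ and let $\phi$ be a lift of $h$ to $M$. For each class in $\sM(h,g^{-1})$ choose any representative $N$ and any lift $\psi_N$ of $g^{-1}$ to $N$. Then there are unique constants $S_{M,N}$ such that
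\begin{equation}\label{twS}
Z_M[\phi]\,|\,S=\sum_{N\in\sM(h,g^{-1})}S_{M,N}\,Z_N[\psi_N]\qquad\text{on }V\times\HH.
\end{equation}
\end{thm}

The constant $S_{M,N}$ depends on $\phi$ and $\psi_N$, so we shall always specify these lifts. In the untwisted case \cite{Z,DLM2}, the functions $Z_M$ with $M\in\sM(1)$ are linearly independent, and there are matrices $\rho(\gamma)$ with
\[
Z_M|\gamma=\sum_{N\in\sM(1)}\rho(\gamma)_{M,N}Z_N\qquad(\gamma\in SL_2(\Z)).
\]

\section{Irreducible modules for $V^G$}

We now describe the modules that index the restricted $S$-matrix. Let $M^j\in\sM(g_j)$, $j\in J$, represent the $G$-orbits of irreducible twisted modules, with $M^0=V$. Write $G_j=G_{M^j}$.

Choose lifts $\varphi_j(h)$ to $M^j$ of the elements $h\in G_j$, with $\varphi_j(1)=1$ and $\varphi_0(h)=h$. Then $\varphi_j(h)\varphi_j(h')=\alpha_j(h,h')\varphi_j(hh')$ for a cocycle $\alpha_j$. As in \cite{DRX2}, the lifts are scaled so that the values of $\alpha_j$ are roots of unity. For instance, one may give them determinant $1$ on the lowest weight space.

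The twisted group algebra $\C^{\alpha_j}[G_j]$ is semisimple, and its basis element $\bar h$ acts on $M^j$ by $\varphi_j(h)$. Let $\Lambda_j$ be the set of its irreducible characters and let $W_\lambda$ afford $\lambda\in\Lambda_j$. Then
\begin{equation}\label{decom}
M^j=\bigoplus_{\lambda\in\Lambda_j}W_\lambda\otimes M^j_\lambda,
\qquad M^j_\lambda=\Hom_{\C^{\alpha_j}[G_j]}(W_\lambda,M^j),
\end{equation}
where $V^G$ acts on the second factors. The next result is \cite[Theorem 2]{MT}; see also \cite{DY,DRX1}.

\begin{thm}\label{dual}
The $M^j_\lambda$, for $j\in J$ and $\lambda\in\Lambda_j$, are nonzero, irreducible and pairwise inequivalent $V^G$-modules.
\end{thm}

Consequently the series $Z_{M^j_\lambda}$ are linearly independent. This is Zhu's argument, which we recall because it does not require $V^G$ to be rational. In a nontrivial relation, take the coefficient of the lowest power of $q$ contributed by a module that occurs. This gives a nontrivial relation among the traces of $o(v)$, $v\in V^G$, on the lowest weight spaces of some of the $M^j_\lambda$. These spaces are inequivalent finite-dimensional simple modules for the Zhu algebra of $V^G$ \cite[Theorem 2.2.2]{Z}. The characters of such modules are linearly independent, a contradiction.

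\section{$S$-matrix}

In this section we prove the main theorem. The orbit of $M^j$ consists of the modules $M^j\circ k$, where $k$ runs over any fixed set of representatives of the cosets $G_jk$. Let $C_{i,j}$ be the set of those representatives for which
\[
k^{-1}g_jk\in G_i\qquad\text{and}\qquad kg_i^{-1}k^{-1}\in G_j.
\]
By \eqref{same}, these conditions say that $M^j\circ k\in\sM(h,g_i^{-1})$ for some $h\in G_i$, necessarily $h=k^{-1}g_jk$. Thus $C_{i,j}$ is the set so named in \cite{DRX2}.

For $k\in C_{i,j}$, let $S_{M^i,M^j\circ k}$ be the constant in \eqref{twS} for the lift $\varphi_i(k^{-1}g_jk)$ on $M^i$ and the lift $\varphi_j(kg_i^{-1}k^{-1})$ of $g_i^{-1}$ to $M^j\circ k$. This is also the normalization of \cite{DRX2}.

\begin{thm}\label{main}
Let $i\in J$ and $\lambda\in\Lambda_i$. There are unique constants $S_{M^i_\lambda,M^j_\mu}$ such that
\[
Z_{M^i_\lambda}(v,-1/\tau)=\tau^{\wt[v]}\sum_{j\in J}\sum_{\mu\in\Lambda_j}S_{M^i_\lambda,M^j_\mu}\,Z_{M^j_\mu}(v,\tau)
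\]
for all $L[0]$-homogeneous $v\in V^G$. They are given by
\begin{equation}\label{formula}
S_{M^i_\lambda,M^j_\mu}=\frac1{|G_i|}\sum_{k\in C_{i,j}}S_{M^i,M^j\circ k}\;
\overline{\lambda(\overline{k^{-1}g_jk})}\;\mu(\overline{kg_i^{-1}k^{-1}}),
\end{equation}
an empty sum being $0$. For $i=0$,
\begin{equation}\label{vacuum}
S_{M^0_\lambda,M^j_\mu}=\frac1{|G_j|}\,S_{M^0,M^j}\,\lambda(g_j^{-1})\dim W_\mu .
\end{equation}
\end{thm}

\begin{proof}
Let $h\in G_i$ act on $\Hom_\C(W_\lambda,M^i)=W_\lambda^*\otimes M^i$ by $f\mapsto\varphi_i(h)f\,\bar h^{-1}$. The two cocycles cancel, so this is a linear representation of $G_i$. It commutes with $V^G$, and its fixed subspace is $M^i_\lambda$ by definition. A trace on the fixed subspace is the trace against the projection $|G_i|^{-1}\sum_h h$. Since $\bar h$ has finite order, $\tr_{W_\lambda}\bar h^{-1}=\overline{\lambda(\bar h)}$. Hence, on $V^G\times\HH$,
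\[
Z_{M^i_\lambda}=\frac1{|G_i|}\sum_{h\in G_i}\overline{\lambda(\bar h)}\;Z_{M^i}[\varphi_i(h)].
\]
In particular the left side converges. Apply \eqref{twS} to each term, with the modules $M^j\circ k$, $k\in C_{i,j}$, as the representatives $N$. By \eqref{same} their trace functions on $V^G$ are those of $M^j$, so
\[
Z_{M^i_\lambda}|S=\frac1{|G_i|}\sum_{j\in J}\sum_{k\in C_{i,j}}
\overline{\lambda(\overline{k^{-1}g_jk})}\;S_{M^i,M^j\circ k}\;
Z_{M^j}[\varphi_j(kg_i^{-1}k^{-1})].
\]
Finally, \eqref{decom} gives
\[
Z_{M^j}[\varphi_j(a)]=\sum_{\mu\in\Lambda_j}\mu(\bar a)\,Z_{M^j_\mu}\qquad(a\in G_j).
\]
This is the required expansion, with the coefficients \eqref{formula}. They are unique because the $Z_{M^j_\mu}$ are linearly independent.

For $i=0$, the sum \eqref{formula} has $[G:G_j]$ terms, equal to $S_{V,M^j\circ k}\,\lambda(g_j^{-1})\dim W_\mu$. So \eqref{vacuum} follows once $S_{V,M^j\circ k}=S_{V,M^j}$. Replace $v\in V$ by $kv$ in the identity $Z_V[g_j]|S=\sum_NS_{V,N}Z_N$. Since $o(kv)=k\,o(v)k^{-1}$ on $V$, it becomes $Z_V[k^{-1}g_jk]|S=\sum_NS_{V,N}Z_{N\circ k}$. The uniqueness in \eqref{twS} gives $S_{V,N\circ k}=S_{V,N}$.
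\end{proof}

\begin{rem}
{\rm The formulas for abelian $G$ and for holomorphic $V$ in \cite[Corollaries 5.4, 5.5]{DRX2} are special cases of \eqref{formula}. Under the hypotheses of \cite{DRX2}, the results of \cite{R,DRX1} show that the $M^j_\lambda$ are all the irreducible $V^G$-modules, so \eqref{formula} is the full $S$-matrix. The proof does not use this.}
\end{rem}

\section{Permutation orbifolds}

We apply Theorem \ref{main} to $U=V^{\otimes p}$ and $G=\langle g\rangle$, where $V$ is rational and satisfies (A1), $p$ is a prime and $g$ is a $p$-cycle. The pair $(U,G)$ satisfies (A1) and (A2) by \cite{FHL,BDM}. In this section $M,N,M_l,N_l$ are irreducible $V$-modules, $h_M$ is the conformal weight of $M$, and $S_{M,N}=\rho(S)_{M,N}$. For $v\in V$ put $v^1=v\otimes{\bf 1}\otimes\cdots\otimes{\bf 1}$.

The irreducible $U$-modules are the products $M_1\otimes\cdots\otimes M_p$ \cite{FHL}. By \cite{BDM}, the irreducible modules twisted by a $p$-cycle $\sigma$ are modules $T_\sigma(M)$, one for each $M$. The underlying space of $T_\sigma(M)$ is $M$, and on it
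\begin{equation}\label{BDM}
Y(v^1,z)=Y_M(\Delta(z)v,z^{1/p}),\qquad
L_U(0)-\frac{pc}{24}=\frac1p\Big(L(0)-\frac c{24}\Big).
\end{equation}
Here
\[
\Delta(z)=\exp\Big(\sum_{n\geq1}a_nz^{-n/p}L(n)\Big)\,p^{-L(0)}z^{(1/p-1)L(0)},
\]
and the $a_n$ are defined by $\exp(-\sum_n a_nx^{n+1}\partial_x)\,x=((1+x)^p-1)/p$.

\begin{lem}\label{zero}
For every $v\in V$, the operator $o(v^1)$ on $T_\sigma(M)$ equals the operator $o(p^{-L[0]}v)$ on $M$.
\end{lem}

\begin{proof}
Let $v\in V_n$ and write $\Delta(1)v=\sum_m u_m$ with $u_m\in V_m$. Then $\Delta(z)v=z^{-n}\sum_m z^{m/p}u_m$, so \eqref{BDM} gives $o(v^1)=o(\Delta(1)v)$. We show that $\Delta(1)=p^{-L[0]}$.

The operators $L(n)$, $n\geq0$, integrate to an action on $V$ of the group of continuous automorphisms of $\C[[x]]$, with $L(n)$ corresponding to $-x^{n+1}\partial_x$ \cite[Section 6.3]{FB}. By the definition of the $a_n$, the operator $\Delta(1)$ comes from the automorphism $x\mapsto(1+x)^p-1$. The operator $L[0]$ corresponds to $-(1+x)\log(1+x)\partial_x=-y\partial_y$, where $y=\log(1+x)$. So $p^{-L[0]}$ comes from $y\mapsto py$, which is the same automorphism.
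\end{proof}

Let $r,s\in\Z/p\Z$. Put $M^{(0)}=M^{\otimes p}$, and $M^{(r)}=T_{g^r}(M)$ for $r\neq0$. On $M^{(0)}$ let $G$ act by permutations. On $M^{(r)}$, $r\ne0$, let the generator $g^r$ act by $e^{2\pi i(L(0)-h_M)/p}$, which is a lift of $g^r$ by \eqref{BDM} and the convention on modes. In both cases we obtain a linear representation $\varphi$ of $G$ by lifts, and these are the lifts used below. For $(r,s)\neq(0,0)$, the set $\sM(g^r,g^s)$ consists exactly of the $M^{(r)}$. Define
\[
A_{0,s}=\begin{pmatrix}p&0\\0&1\end{pmatrix},\quad \epsilon_M(0,s)=1;\qquad
A_{r,s}=\begin{pmatrix}1&a\\0&p\end{pmatrix},\quad \epsilon_M(r,s)=e^{-2\pi ia(h_M-c/24)/p},
\]
where in the second case $r\neq0$, $s\equiv ra$ and $0\leq a<p$. Put $\gamma_{r,s}=A_{r,s}SA_{s,-r}^{-1}$. Multiplying out gives $\gamma_{r,s}=S$ if $rs=0$. Otherwise
\[
\gamma_{r,s}=\begin{pmatrix}a&-(ab+1)/p\\p&-b\end{pmatrix},\qquad -r\equiv sb,\quad 0\leq b<p.
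\]
Since $ab\equiv-1$, we have $\gamma_{r,s}\in SL_2(\Z)$ in all cases.

\begin{prop}\label{twperm}
For $(r,s)\neq(0,0)$,
\[
S_{M^{(r)},N^{(s)}}=\frac{\epsilon_M(r,s)}{\epsilon_N(s,-r)}\,\rho(\gamma_{r,s})_{M,N}.
\]
In particular, this equals $S_{M,N}$ when exactly one of $r,s$ is zero.
\end{prop}

\begin{proof}
For all $v\in V$,
\[
Z_{M^{(r)}}[\varphi(g^s)](v^1,\tau)=\epsilon_M(r,s)\,(Z_M|A_{r,s})(v,\tau).
\]
For $r=0$ both sides are $Z_M(v,p\tau)$, because the trace of a tensor product of operators composed with a $p$-cycle is the trace of their product, taken in the order of the cycle. For $r\neq0$, Lemma \ref{zero} and \eqref{BDM} show that both sides are $\epsilon_M(r,s)\,p^{-\wt[v]}Z_M(v,\frac{\tau+a}p)$.

Since $\wt[v^1]=\wt[v]$, evaluating \eqref{twS} at $v^1$ gives
\[
\epsilon_M(r,s)\,Z_M|A_{r,s}S=\sum_NS_{M^{(r)},N^{(s)}}\,\epsilon_N(s,-r)\,Z_N|A_{s,-r}.
\]
Apply $A_{s,-r}^{-1}$ and compare the coefficients of the $Z_N$.
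\end{proof}

Trace functions multiply on tensor products. So the entry of the $S$-matrix of $U$ at $(\bigotimes_lM_l,\bigotimes_lN_l)$ is $\prod_lS_{M_l,N_l}$, and for $r=s=0$ we have $S_{M^{(0)},N^{(0)}}=(S_{M,N})^p$.

The $U^G$-modules of Theorem \ref{dual} are of two kinds. There are the eigenspaces $M^{(r)}_m$ on which $\varphi(g)=e^{-2\pi im/p}$. There is also one module $M_1\otimes\cdots\otimes M_p$ for each $G$-orbit of nonconstant sequences $(M_1,\dots,M_p)$. We recover \cite[Theorem 6.8]{DRX2}.

\begin{thm}
Let $P=\bigotimes_lM_l$ and $Q=\bigotimes_lN_l$ be of the second kind, with indices read modulo $p$. For all $r,s,m,n\in\Z/p\Z$,
\begin{gather*}
S_{M^{(r)}_m,N^{(s)}_n}=\frac1p\,e^{2\pi i(sm+rn)/p}\,S_{M^{(r)},N^{(s)}},\qquad
S_{P,Q}=\sum_{t=0}^{p-1}\prod_{l=1}^pS_{M_l,N_{l+t}},\\
S_{P,N^{(s)}_n}=\delta_{s,0}\prod_{l=1}^pS_{M_l,N},\qquad
S_{M^{(r)}_m,Q}=\delta_{r,0}\prod_{l=1}^pS_{M,N_l}.
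\end{gather*}
\end{thm}

\begin{proof}
The stabilizers of $M^{(r)}$ and $N^{(s)}$ are $G$, and those of $P$ and $Q$ are trivial. In the first two cases we may take $C_{i,j}=\{1\}$ and $C_{i,j}=G$, respectively. In the third, $C_{i,j}$ is $\{1\}$ if $s=0$ and is empty otherwise. In the fourth, it is $G$ if $r=0$ and is empty otherwise. Substituting in \eqref{formula} gives the four entries.
\end{proof}

\end{document}
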